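\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of rigidity for the vertical Serrin problem]
{A short proof of rigidity for Serrin problems with vertical boundary behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pozuelo and Verzellesi proved that, for a class of possibly degenerate elliptic
operators, Serrin's problem with infinite boundary slope can be solved only on a
ball. We give a short, self-contained proof, based on a concavity inequality and
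on integration by parts. It needs no maximum principle for a $P$-function, no
geometry of level sets, and no regularity of the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

By a theorem of Serrin \cite{Se}, balls are the only smooth bounded domains
$\Om\subseteq\rr^n$ on which the problem
\begin{equation}\label{eq_serrin}
-\Delta u=1\text{ in }\Om,\qquad u=0\text{ on }\partial\Om,\qquad
|\nabla u|=c\text{ on }\partial\Om
\end{equation}
has a solution for some constant $c>0$. Serrin used moving planes. Weinberger
\cite{We} instead applied the maximum principle and a Poho\v{z}aev identity to
the \emph{$P$-function} $|\nabla u|^2+\frac2n u$. His method was carried over to
the operators $\divv(A(|\nabla u|)\nabla u)$ by Garofalo and Lewis \cite{GL},
under growth conditions on $A$. Fragal\`a, Gazzola and Kawohl \cite{FGK} and
Farina and Kawohl \cite{FK} dispensed with those conditions, and assumed only
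that $B(t):=tA(t)$ is of class $C^2$ on $(0,\infty)$, with
\begin{equation}\label{A1}\tag{A1}
\lim_{t\to0}B(t)=0,\qquad \dot B>0\text{ on }(0,\infty).
\end{equation}
On nonsmooth domains the boundary conditions in \eqref{eq_serrin} can be read as
limits: see \cite{GL,Vo} and, for an approach by continuous symmetrization,
\cite{Br,CWZ}.

Pozuelo and Verzellesi \cite{PV} recently treated the case $c=\infty$, and our
aim is to give a simpler proof of their rigidity theorem. We write the problem as
\begin{equation}\label{P}\tag{P}
\left\{
\begin{aligned}
-\divv\big(A(|\nabla u|)\nabla u\big)&=1&&\text{in }\Om,\\
u&=0&&\text{on }\partial\Om,\\
\lim_{x\to x_0}|\nabla u(x)|&=\infty&&\text{for every }x_0\in\partial\Om.
\end{aligned}
\right.
\end{equation}
Throughout, $\Om\subseteq\rr^n$ is any nonempty bounded connected open set, and
$A\in C^1(0,\infty)$ satisfies \eqref{A1} and, as in \cite{PV},
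\begin{equation}\label{A2}\tag{A2}
\int_0^\infty t\,\dot B(t)\,dt<\infty.
\end{equation}

\begin{definition}
A weak solution to \eqref{P} is a function $u\in C^1(\Om)\cap C^0(\overline\Om)$
which satisfies the two boundary conditions pointwise and the equation in the
sense of distributions. The field $A(|\nabla u|)\nabla u$ is taken to be zero
where $\nabla u=0$.
\end{definition}

In \cite{PV} it is assumed that $A\in C^2(0,\infty)$, that $\partial\Om$ is of
class $C^1$ with interior normal $\nu$, and that
$\langle\nabla u(x),\nu(x_0)\rangle/\sqrt{1+|\nabla u(x)|^2}\to1$ as
$x\to x_0\in\partial\Om$. The last condition implies $|\nabla u(x)|\to\infty$.
Hence every solution in the sense of \cite{PV} is a weak solution to \eqref{P}.

By \eqref{A1} and \eqref{A2}, $\lambda:=\lim_{t\to\infty}B(t)$ is positive and
finite. Set $R:=n\lambda$. The model solution on the ball $B_R$ is
\begin{equation}\label{eq_U}
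U(y):=\int_{|y|}^{R}B^{-1}\Big(\frac tn\Big)\,dt,\qquad |y|\leq R.
\end{equation}
Since $U(0)=n\int_0^\infty t\dot B(t)\,dt<\infty$, we have
$U\in C^1(B_R)\cap C^0(\overline{B_R})$ and $U=0$ on $\partial B_R$. Since
$B^{-1}$ is nonnegative and strictly increasing, $U$ is strictly concave. To a
weak solution $u$ we associate
\[
Y:=-nA(|\nabla u|)\nabla u,\qquad V:=U(Y),\qquad
\Om_*:=\{x\in\Om:Y(x)\neq0\}.
\]
Here $V$ is well defined because $|Y|=nB(|\nabla u|)<R$. For the model solution,
$Y(x)=x$ and $V=u$. The proof has two steps. The first says that $V$ and $u$
always have the same integral.

\begin{theorem}\label{thm_identity}
If $u$ is a weak solution to \eqref{P}, then
$\displaystyle\int_\Om(V-u)\,dx=0$.
\end{theorem}

The second says that the same quantity controls how far the Jacobian matrix
$DY=(\partial_jY_i)$ is from the identity.

\begin{theorem}\label{thm_inequality}
If $u$ is a weak solution to \eqref{P}, then
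$Y\in W^{1,2}_{\mathrm{loc}}(\Om_*;\rr^n)$ and
\begin{equation}\label{eq_inequality}
\int_{\Om_*}u\,\Big(\tr\big((DY)^2\big)-n\Big)\,dx\leq n\int_\Om(V-u)\,dx.
\end{equation}
\end{theorem}

We shall see that the integrand on the left is nonnegative, and vanishes only
where $DY=I$. This gives the rigidity theorem \cite[Theorem 1.4]{PV}, under the
weaker assumptions made here.

\begin{theorem}\label{thm_main}
Let \eqref{A1} and \eqref{A2} hold, and let $u$ be a weak solution to \eqref{P}.
Then, after a translation, $\Om=B_{n\lambda}$ and $u$ is the function $U$ in
\eqref{eq_U}.
\end{theorem}

Let us compare this with earlier arguments. The proof in \cite{PV} first shows
that the graph of $u$ is a $C^1$ hypersurface up to the boundary, and that the
areas of the level sets converge to that of $\partial\Om$. It then relies on
three outside results: the maximum principle for the $P$-function of a degenerate
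equation \cite{FGK}, the Pucci--Serrin identity for $C^1$ solutions \cite{DMS},
and the argument of \cite{FK}, based on isoparametric hypersurfaces, which leads
from a constant $P$-function to spherical level sets. A separate study of the
radial case identifies the solution. None of this is used below.

The plan of integrating a pointwise matrix inequality against the weight $u$ is
not new. For the Laplacian it goes back to Payne and Schaefer \cite{PS} and to
Brandolini, Nitsch, Salani and Trombetti \cite{BNST} (see also \cite{MP}), and it
was extended to nonlinear operators in \cite{CS,BC,CR}. The closest work is that
of Ciraolo and Roncoroni \cite{CR}. Their theorem assumes that $u$ is Lipschitz
and that $Y\in W^{1,2}(\Om;\rr^n)$. For \eqref{P} the first assumption is false
and the second is not available a priori. Our contribution is to do without both,
in a few lines.

For smooth $Y$, the proof would rest on a single formula. Indeed $Z:=Y-x$
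satisfies $\divv Z=0$ and $\nabla(V-u)=(DZ)^T\nabla u$, so that
\[
\divv\big(u\,(DZ)Z-(V-u)Z\big)=u\,\tr\big((DZ)^2\big).
\]
Splitting the undifferentiated factor $Z$ into $Y$ and $-x$ gives two formulas,
and each has its own reason to survive the critical points of $u$. The one with
$x$ leads to Theorem \ref{thm_identity}. This is the Poho\v{z}aev identity of
\cite{PV} in other notation, since their $P$-function differs from
$\frac2n(u-V)$ by a constant. Such identities classically come from dilations,
and it is known from \cite{DMS} that convexity can replace $C^2$ regularity. Here
it is enough to write the concavity inequality for $U$ at the points $Y(x)$ and
$Y(tx)$. The formula with $Y$ leads to Theorem \ref{thm_inequality}. There we
remove the critical set with a cutoff in $|Y|$. The resulting error contains
second derivatives of $u$, but it is bounded above by means of
$s-s^2\leq\frac14$, so these never have to be estimated.

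\section{Proofs}

\subsection*{Preliminary results}
Fix a weak solution $u$ to \eqref{P}. The field $Y$ is continuous in $\Om$, and
the definitions give
\begin{equation}\label{eq_dual}
\nabla u=(\nabla U)(Y),\qquad \langle Y,\nabla u\rangle=-|Y||\nabla u|.
\end{equation}
The blow-up of $|\nabla u|$ means that
\begin{equation}\label{eq_boundary}
|Y|\text{ extends continuously to }\overline\Om,\text{ with }|Y|<R\text{ in }\Om
\text{ and }|Y|=R\text{ on }\partial\Om.
\end{equation}
In particular $V$ extends continuously by zero to $\partial\Om$. The equation
reads $\divv Y=n$. By density,
\begin{equation}\label{eq_weak}
-\int_\Om\langle Y,\nabla\varphi\rangle\,dx=n\int_\Om\varphi\,dx
\qquad\text{for every $\varphi\in W^{1,1}(\Om)$ with compact support in $\Om$.}
\end{equation}

The next two propositions consist of standard arguments (cf.\
\cite[Lemma 3.2]{CS} and \cite[Section 2]{CR}), together with the observation
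\eqref{eq_quarter}. We prove them in full.

\begin{proposition}\label{prop_positive}
$u>0$ in $\Om$.
\end{proposition}

\begin{proof}
Otherwise $u$ attains its minimum $m$ at an interior point, which we take as the
origin. Choose $r<R$ with $B_r\Subset\Om$, and a constant $k$ with $U+k=m$ on
$\partial B_r$. Let $\varphi=(U+k-u)^+$ in $B_r$ and $\varphi=0$ elsewhere. Then
$\varphi$ is Lipschitz and $\varphi(0)>0$. Since $x-Y$ is divergence free,
\eqref{eq_dual} gives
\[
0=\int_\Om\langle x-Y,\nabla\varphi\rangle\,dx
=\int_{\{\varphi>0\}}\big\langle x-Y,(\nabla U)(x)-(\nabla U)(Y)\big\rangle\,dx.
\]
By strict concavity, $Y=x$ on $\{\varphi>0\}$. Thus $\nabla\varphi=0$ a.e.\ and
$\varphi\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_matrix}
$Y\in W^{1,2}_{\mathrm{loc}}(\Om_*;\rr^n)$. Set $W:=DY$ and $Q:=\tr(W^2)-n$.
Almost everywhere in $\Om_*$ we have $Q\geq0$, with equality only where $W=I$,
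and
\begin{equation}\label{eq_quarter}
\big\langle(W-W^2)Y,Y\big\rangle\leq\tfrac14|Y|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq_div}
\int_{\Om_*}\varphi\,Q\,dx=\int_{\Om_*}\langle Y-WY,\nabla\varphi\rangle\,dx
\qquad\text{for every }\varphi\in W^{1,2}(\Om_*)\cap C^0_c(\Om_*).
\end{equation}
\end{proposition}

\begin{proof}
Let $a(p)=nA(|p|)p$. For $p\neq0$, the matrix $Da(p)$ is symmetric, with
eigenvalue $n\dot B(|p|)>0$ in the direction of $p$ and eigenvalue $nA(|p|)>0$ on
$p^\perp$. Hence $M:=Da(\nabla u)$ is continuous and positive definite in
$\Om_*$, and has $Y$ as an eigenvector.

For the regularity we use Nirenberg's difference quotients. Fix
$\zeta\in C_c^\infty(\Om_*)$, and set $v=u(\cdot+h)-u$ for small $h\in\rr^n$. On
the support of $\zeta$, the divergence-free field $Y-Y(\cdot+h)$ equals
$M_h\nabla v$, where $M_h=\int_0^1Da(\nabla u+s\nabla v)\,ds$ tends uniformly to
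$M$ as $h\to0$. Testing with $\zeta^2v$ gives
$\|\zeta\nabla v\|_{L^2}\leq C\|v\nabla\zeta\|_{L^2}\leq C'|h|$. Therefore
$u\in W^{2,2}_{\mathrm{loc}}(\Om_*)$. By the chain rule,
$Y\in W^{1,2}_{\mathrm{loc}}(\Om_*;\rr^n)$ and
\[
W=-M\,D^2u=M^{1/2}SM^{-1/2},\qquad\text{where }S:=-M^{1/2}(D^2u)M^{1/2}
\text{ is symmetric.}
\]
As $\tr S=\divv Y=n$, we get $Q=\tr(S^2)-n=|S-I|^2$, which vanishes only if
$W=I$. As $Y$ is an eigenvector of $M$,
\[
\big\langle(W-W^2)Y,Y\big\rangle=\big\langle(S-S^2)Y,Y\big\rangle
=\tfrac14|Y|^2-\big|SY-\tfrac12Y\big|^2,
\]
which proves \eqref{eq_quarter}. Finally, a smooth field $X$ with $\divv X=n$
satisfies $\divv\big((DX)X-X\big)=\tr\big((DX)^2\big)-n$. The mollifications of
$Y$ are such fields near the support of $\varphi$, where they converge to $Y$
uniformly and in $W^{1,2}$. Integrating against $\varphi$ and passing to the
limit gives \eqref{eq_div}.
\end{proof}

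One family of cutoffs serves in both of the following proofs. For $\eps>0$,
choose $\eta_\eps\in C^\infty(\rr)$ with $\eta_\eps=0$ on $(-\infty,\eps]$,
$\eta_\eps=1$ on $[2\eps,\infty)$ and $0\leq\dot\eta_\eps\leq2/\eps$. Set
\[
u_\eps(x):=\int_0^{u(x)}\eta_\eps(s)\,ds,\qquad\text{so that}\qquad
\nabla u_\eps=\eta_\eps(u)\nabla u,\qquad 0\leq u_\eps\leq u.
\]
The functions $u_\eps$ and $\eta_\eps(u)$ belong to $C^1_c(\Om)$, and we extend
them by zero to $\rr^n$. By Proposition \ref{prop_positive}, $u_\eps\to u$ and
$\eta_\eps(u)\to1$ pointwise in $\Om$ as $\eps\to0$.

\subsection*{Proof of Theorem \ref{thm_identity}}
Fix $\eps>0$, and let $t$ be so close to $1$ that $tx\in\Om$ whenever
$u(x)\geq\eps$. For such $x$, the concavity of $U$ and \eqref{eq_dual} give
\[
V(tx)-V(x)\leq\big\langle\nabla u(x),Y(tx)-Y(x)\big\rangle.
\]
Multiply by $\eta_\eps(u(x))$ and integrate. The field $Y(tx)-Y(x)$ has
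divergence $n(t-1)$, so we obtain
\begin{equation}\label{eq_dilation}
f(t)-f(1)\leq-n(t-1)\int_\Om u_\eps\,dx,
\end{equation}
where
\[
f(t):=\int_{\{u\geq\eps\}}\eta_\eps(u(x))\,V(tx)\,dx
=t^{-n}\int_\Om\eta_\eps\big(u(x/t)\big)\,V(x)\,dx.
\]
The last expression is differentiable in $t$. Since \eqref{eq_dilation} holds on
both sides of $t=1$, it forces $\dot f(1)=-n\int_\Om u_\eps\,dx$, that is,
\begin{equation}\label{eq_pohozaev}
n\int_\Om\big(u_\eps-\eta_\eps(u)V\big)\,dx
=\int_\Om\dot\eta_\eps(u)\,V\,\langle x,\nabla u\rangle\,dx.
\end{equation}
Let $m_\eps$ be the supremum of $|x|V/|Y|$ on $\{u\leq2\eps\}$. These sets shrink
to $\partial\Om$ by Proposition \ref{prop_positive}, so $m_\eps\to0$ by
\eqref{eq_boundary}. By \eqref{eq_dual} and by \eqref{eq_weak} with
$\varphi=\eta_\eps(u)$, the right-hand side of \eqref{eq_pohozaev} is bounded in
absolute value by
\[
m_\eps\int_\Om\dot\eta_\eps(u)\,|Y||\nabla u|\,dx
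=n\,m_\eps\int_\Om\eta_\eps(u)\,dx\leq n\,m_\eps|\Om|.
\]
The theorem follows on letting $\eps\to0$ in \eqref{eq_pohozaev}.\qed

\subsection*{Proof of Theorem \ref{thm_inequality}}
Take $\varphi=u_\eps\,\eta_\eps(|Y|)$ in \eqref{eq_div}. Since
$\nabla|Y|=W^TY/|Y|$ in $\Om_*$, we get
\begin{equation}\label{eq_three}
\begin{split}
\int_{\Om_*}u_\eps\,\eta_\eps(|Y|)\,Q\,dx
={}&\int_{\Om_*}\eta_\eps(u)\,\eta_\eps(|Y|)\,\langle Y,\nabla u\rangle\,dx
-\int_{\Om_*}\eta_\eps(u)\,\eta_\eps(|Y|)\,\langle WY,\nabla u\rangle\,dx\\
&+\int_{\Om_*}u_\eps\,\frac{\dot\eta_\eps(|Y|)}{|Y|}\,
\big\langle(W-W^2)Y,Y\big\rangle\,dx.
\end{split}
\end{equation}
Call the three terms on the right $I_1$, $I_2$ and $I_3$, signs included.

Testing \eqref{eq_weak} with $(u-\delta)^+$ and letting $\delta\downarrow0$ shows,
by monotone convergence, that $\int_\Om|Y||\nabla u|\,dx=n\int_\Om u\,dx$. Hence,
by dominated convergence,
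\[
I_1\to-n\int_\Om u\,dx\qquad\text{as }\eps\to0.
\]

For $I_2$, set $V_\eps:=\int_{|Y|}^R\eta_\eps(t)B^{-1}(t/n)\,dt$, so that
$0\leq V_\eps\leq V$. This function is constant on the open set $\{|Y|<\eps\}$,
which contains $\Om\setminus\Om_*$. Thus
$V_\eps\in W^{1,2}_{\mathrm{loc}}(\Om)$, and
$\nabla V_\eps=\eta_\eps(|Y|)W^T\nabla u$ in $\Om_*$ by \eqref{eq_dual}. Testing
\eqref{eq_weak} with $\eta_\eps(u)V_\eps$ gives
\[
I_2=-\int_\Om\eta_\eps(u)\,\langle Y,\nabla V_\eps\rangle\,dx
=\int_\Om V_\eps\,\big(n\,\eta_\eps(u)-\dot\eta_\eps(u)|Y||\nabla u|\big)\,dx
\leq n\int_\Om V\,dx.
\]

For $I_3$, we use \eqref{eq_quarter} and $0\leq s\,\dot\eta_\eps(s)\leq4$ to get
\[
I_3\leq\big(\max_{\overline\Om}u\big)\,\big|\{0<|Y|<2\eps\}\big|.
\]
This bound tends to zero, because the sets $\{0<|Y|<2\eps\}$ decrease to the
empty set. As $Q\geq0$, Fatou's lemma applied to \eqref{eq_three} now yields
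\eqref{eq_inequality}.\qed

\subsection*{Proof of Theorem \ref{thm_main}}
It suffices to show that, after a translation, $\Om=B_R$ and $Y(x)=x$. Indeed,
\eqref{eq_dual} then gives $\nabla u=\nabla U$, and both functions vanish on
$\partial B_R$. If $n=1$, this follows at once from $Y'=1$ and
\eqref{eq_boundary}, so let $n\geq2$.

By Theorems \ref{thm_identity} and \ref{thm_inequality},
$\int_{\Om_*}u\,Q\,dx\leq0$. By Propositions \ref{prop_positive} and
\ref{prop_matrix}, it follows that $DY=I$ a.e.\ in $\Om_*$. The open set $\Om_*$
is nonempty by \eqref{eq_boundary}. Let $G$ be one of its connected components.
After a translation, $Y(x)=x$ on $G$. Hence $G\subseteq B_R\setminus\{0\}$ and,
by continuity, $|Y|=|x|$ on $\overline G$.

No point of $\partial G$ lies in $\Om_*$, so $|x|=|Y|\in\{0,R\}$ on $\partial G$.
Since $B_R\setminus\{0\}$ is connected, this gives $G=B_R\setminus\{0\}$. Thus
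$\overline{B_R}\subseteq\overline\Om$ and $|Y|=|x|$ on $\overline{B_R}$. By
\eqref{eq_boundary}, $B_R\subseteq\Om$ and $\partial B_R\cap\Om=\emptyset$. As
$\Om$ is connected, $\Om=B_R$, and $Y(x)=x$ throughout $\Om$ by continuity.\qed

\end{document}
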